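\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CD{{\mathcal D}}
\def\ve{\varepsilon}
\def\proj{\operatorname{proj}}
\def\dist{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Critical index for $h$-harmonic expansions]
{Critical index for $h$-harmonic expansions and Dunkl transform for all reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$h$-harmonics, Dunkl transform, reflection groups, Ces\`aro means, critical index, projection operator}
\subjclass{33C52, 42B08, 42C10}

\begin{abstract}
For every finite reflection group and every nonnegative multiplicity, we determine the critical index of Ces\`aro summability of the $h$-harmonic expansions on the sphere: in the uniform and $L^1$ norms, at each individual point, and almost everywhere. We also find the exact exponent of growth of the projection operators from $L^p$ to $L^2$ for all $1\le p\le2$. This gives sharp $L^p$ summability in a range that is new even for product weights. For the Dunkl transform with nonzero multiplicity, the Bochner--Riesz means of every integrable function are shown to converge almost everywhere at the critical index itself.
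\end{abstract}

\maketitle

\section{Introduction}

The spherical harmonic expansions of all continuous functions on $S^{d-1}$ are uniformly Ces\`aro $(C,\delta)$ summable if and only if $\delta$ exceeds the critical index $(d-2)/2$. For a finite reflection group $G$ with positive roots $R_+$, let
$$
h_\kappa(x)=\prod_{v\in R_+}|\ip xv|^{\kappa_v},\qquad \gamma_\kappa=\sum_{v\in R_+}\kappa_v .
$$
Dunkl's theory attaches to the weight $h_\kappa^2$ an integral transform on $\RR^d$ and an expansion in $h$-harmonics on $S^{d-1}$. In both settings one wants to know the critical index.

For the transform, Thangavelu and Xu \cite{TX} proved that the Bochner--Riesz means converge in norm if $\delta>(N-1)/2$, where $N=d+2\gamma_\kappa$, and almost everywhere if $\delta\ge(N+1)/2$. They raised the question of the correct indices. Dai and Wang \cite{DW} later showed that multiplier theorems pass from the sphere to the transform. On the sphere, Xu \cite{X97} proved that $\delta>\gamma_\kappa+(d-2)/2$ is sufficient for every $G$. This is not sharp in general, because the mirrors of $G$, which all meet at the origin, need not have a common point on the sphere.

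Sharp results have depended on explicit formulas for Dunkl's intertwining operator. For $G=\ZZ_2^d$ the critical index was found by Li and Xu \cite{LX}, the $L^p$ theory is due to Dai and Xu \cite{DX09}, and almost everywhere convergence was settled by Dai, Wang and Ye \cite{DWY}. For the symmetric group, Xu \cite{X21} treated summability at the coordinate vectors. To our knowledge the critical index for a general group has not been determined.

We determine it here, without any formula for the intertwining operator. Put
$$
\gamma(x)=\sum_{v\perp x}\kappa_v,\qquad \gamma_j=\max_{\dim\Pi=j}\ \sum_{v\perp\Pi}\kappa_v\quad (j=1,2),
$$
where $\Pi$ runs over linear subspaces of $\RR^d$, and let
$$
\lambda(x)=\gamma(x)+\frac{d-2}2,\qquad \lambda_j=\gamma_j+\frac{d-2}2 .
$$
Our main results, for $\kappa\neq0$, are the following.
\begin{enumerate}
\item The $(C,\delta)$ means converge uniformly for all continuous functions, or in norm for all integrable functions, if and only if $\delta>\lambda_1$.
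\item They converge at a given point $x$ for all continuous functions if and only if $\delta>\lambda(x)$.
\item They converge almost everywhere for all integrable functions if and only if $\delta\ge\lambda_1$.
\end{enumerate}

The tool is an estimate for the Poisson kernel at complex time, proved in Section 3. The values of this kernel along an orbit of $G$ satisfy a Fuchsian system, and only the reflections that join nearby singular points of the system contribute to their growth. The system is the Laplace transform of the one used by R\"osler and de Jeu \cite{RJ} for the asymptotics of the Dunkl kernel. Related systems underlie the recent bounds of Langen \cite{L}.

In Section 4 we show that the $L^p\to L^2$ norms of the projection operators grow with the exact exponent
\begin{equation}\label{alpha}
\alpha(p)=\max\Big\{(2\lambda_1+1)\eta-\frac12,\ \lambda_2\eta\Big\},\qquad \eta=\Big|\frac1p-\frac12\Big| .
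\end{equation}
For $\kappa=0$ this is Sogge's exponent \cite{So}. Section 5 contains (1) and (2), and shows that $\alpha(p)$ is the critical index in $L^p$ whenever
\begin{equation}\label{range}
\eta\ge\frac1{2(2\lambda_1+1-\lambda_2)} .
\end{equation}
For $\ZZ_2^d$ the range obtained in \cite{DX09} is $\eta\ge1/(2\lambda_1+2)$, which is smaller as soon as $\lambda_2<\lambda_1$. Outside \eqref{range} we do not determine the $L^p$ index; for $\kappa=0$ that is the Bochner--Riesz problem on the sphere.

In Section 6 we prove (3) and its counterpart for the Dunkl transform, where the exact condition is $\delta\ge(N-1)/2$. Examples and expansions on the unit ball are discussed in Section 7. We begin with notation and background.

\section{Preliminaries}

Throughout, $d\ge2$ and $S=S^{d-1}$. The roots satisfy $\ip vv=2$, so that $x\sigma_v=x-\ip xv v$. The multiplicity $\kappa$ is nonnegative, $G$-invariant and not identically zero. Thus $\lambda_1>(d-2)/2$. We write $\lambda=\gamma_\kappa+(d-2)/2$. Positive constants $c$ may depend on $G$, $\kappa$, $p$, $\delta$, and $A\sim B$ means that $A/B$ lies between two such constants.

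Let $\CD_i$ be the Dunkl operators and $V_\kappa$ the intertwining operator, so that $\CD_iV_\kappa=V_\kappa\partial_i$ and $V_\kappa1=1$; see \cite{DuX}. By R\"osler's theorem \cite{R99}, $V_\kappa f(x)=\int f\,d\mu_x$, where $\mu_x$ is a probability measure on the convex hull of the orbit $xG$. The Dunkl kernel $E(x,y)=\int e^{\ip uy}d\mu_x(u)$ satisfies $\CD_iE(\cdot,y)=y_iE(\cdot,y)$. Since
$$
\sum_ix_i\CD_if(x)=\ip x{\nabla f(x)}+\sum_{v\in R_+}\kappa_v\big(f(x)-f(x\sigma_v)\big),
$$
it follows that
\begin{equation}\label{euler}
s\frac{d}{ds}E(sx,y)=\big(s\ip xy-\gamma_\kappa\big)E(sx,y)+\sum_{v\in R_+}\kappa_vE(sx\sigma_v,y).
\end{equation}

Let $m$ be the probability measure on $S$ proportional to $h_\kappa^2d\omega$, and let $\|\cdot\|_p$ be the norm of $L^p=L^p(S,m)$. For $p=\infty$ this space is replaced by $C(S)$. Denote by $\proj_n$ the orthogonal projection onto the $h$-harmonics of degree $n$. Its kernel is (\cite{X97,DuX})
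$$
Z_n(x,y)=\frac{n+\lambda}{\lambda}\int C_n^\lambda(\ip uy)\,d\mu_x(u).
$$
It is real, symmetric, and satisfies $Z_n(xg,yg)=Z_n(x,y)$ for $g\in G$. For $\Re z>0$ put $P_z=\sum_ne^{-nz}\proj_n$. The generating function of the Gegenbauer polynomials gives its kernel:
\begin{equation}\label{poisson}
P_z(x,y)=2^{-\lambda}e^{\lambda z}\sinh z\int\frac{d\mu_x(u)}{(\cosh z-\ip uy)^{\lambda+1}},\qquad|\Im z|<\pi .
\end{equation}
We also have $P_{z\pm i\pi}(x,y)=P_z(-x,y)$. For $r>0$ the kernel $P_r(x,y)$ is positive and has integral one in each variable. We set
$$
P_r^*(x,y)=\sum_{g\in G}P_r(xg,y).
$$

For $\delta\ge0$ and $A_n^\delta=\binom{n+\delta}n$, the Ces\`aro means are
$$
S_n^\delta=\frac1{A_n^\delta}\sum_{k=0}^nA_{n-k}^\delta\proj_k .
$$
Their kernel is denoted by $K_n^\delta(x,y)$. From
\begin{equation}\label{gen}
\sum_{n\ge0}A_n^\delta S_n^\delta e^{-nz}=(1-e^{-z})^{-\delta-1}P_z
\end{equation}
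we obtain, by taking a Fourier coefficient on the line $\Re z=1/n$,
\begin{equation}\label{contour}
S_n^\delta=\int_{-\pi}^\pi\phi_n(s)P_{1/n+is}\,ds,\qquad|\phi_n(s)|\le c\,n^{-\delta}(n^{-1}+|s|)^{-\delta-1}.
\end{equation}

Let $\theta(x,y)$ be the geodesic distance and $\theta_G(x,y)=\min_g\theta(xg,y)$. Let $B(x,r)$ be the closed cap of radius $r$ and $m(x,r)$ its measure. For $0<r\le6$ one has the standard estimate (\cite[Chapter 5]{DX13})
\begin{equation}\label{vol}
m(x,r)\sim r^{d-1}\prod_{v\in R_+}(|\ip xv|+r)^{2\kappa_v}.
\end{equation}
In particular $m$ is doubling. Introduce the $G$-invariant quantity
$$
\gamma(x,r)=\sum_{|\ip xv|\le r}\kappa_v .
$$
Then \eqref{vol} gives
\begin{equation}\label{growth}
c^{-1}\frac r\varrho\le\frac{m(x,r)}{m(x,\varrho)}\le c\Big(\frac r\varrho\Big)^{d-1+2\gamma(x,r)},\qquad0<\varrho\le r\le6 .
\end{equation}

\begin{lem}\label{geom}
The $G$-invariant set $\Sigma=\{x\in S:\gamma(x)>\gamma_2\}$ is finite. There is $c_0\in(0,1]$ such that, for all $x\in S$,
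$$
\gamma(x,c_0)\le\gamma_1,\qquad\text{and}\qquad\gamma(x,r)\le\gamma_2\quad\text{if }r<c_0\,\theta(x,\Sigma).
$$
Here $\theta(x,\Sigma)=1$ if $\Sigma$ is empty.
\end{lem}

\begin{proof}
For nonempty $J\subset R_+$ we have $\max_{v\in J}|\ip xv|\ge c\dist(x,J^\perp)$. If $\sum_{v\in J}\kappa_v>\gamma_1$, then $J^\perp=\{0\}$. If $\sum_{v\in J}\kappa_v>\gamma_2$, then $\dim J^\perp\le1$, and $\Sigma$ is the union of the sets $J^\perp\cap S$ over all such $J$. Applying these facts to $J=\{v:|\ip xv|\le r\}$ proves the lemma.
\end{proof}

\begin{lem}\label{real}
For $0<r\le2$ and $x,y\in S$,
$$
P_r^*(x,y)\le c\,\frac r{r+\theta_G(x,y)}\cdot\frac1{m(x,r+\theta_G(x,y))}.
$$
Moreover $P_{r'}(x,y)\sim P_r(x,y)$ if $r'\sim r$.
\end{lem}

\begin{proof}
By \eqref{poisson}, for $r\le6$,
\begin{equation}\label{real1}
P_r(x,y)\sim r\int(r^2+1-\ip uy)^{-\lambda-1}d\mu_x(u).
\end{equation}
This gives the last assertion. Since $2(1-\ip uy)=1-\|u\|^2+\|u-y\|^2$, it also shows that $P_r(x,y')\sim P_r(x,y)$ for $y'\in B(y,r)$. Integration in $y'$ yields $P_r(x,y)\le c/m(y,r)$, and by symmetry $P_r(x,y)\le c/m(x,r)$. Finally, $\ip uy\le\cos\theta_G(x,y)$ on the support of $\mu_x$. Hence \eqref{real1} gives $P_r(x,y)\le c(r/r')P_{r'}(x,y)$ with $r'=r+\theta_G(x,y)$.
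\end{proof}

\section{The Poisson kernel at complex time}

\subsection{A differential system}
Fix $x,y\in\RR^d$ and $a\ge\gamma_\kappa+\frac12$, and put $b=a-\gamma_\kappa$. For $\xi\in xG$ define
$$
U_\xi(w)=\int(w-\ip uy)^{-a}d\mu_\xi(u),\qquad U^*(w)=\max_{\xi\in xG}|U_\xi(w)| .
$$
The functions $U_\xi$ are holomorphic off $(-\infty,\max_\xi\ip\xi y]$. To the right of this half line,
\begin{equation}\label{laplace}
U_\xi(w)=\frac1{\Gamma(a)}\int_0^\infty s^{a-1}e^{-sw}E(s\xi,y)\,ds,\qquad\Re w>\max_{\xi'\in xG}\ip{\xi'}y .
\end{equation}
Using \eqref{euler}, integrating by parts and continuing analytically, we get
\begin{equation}\label{fuchs}
(w-\ip\xi y)\,U_\xi'(w)=-b\,U_\xi(w)-\sum_{v\in R_+}\kappa_vU_{\xi\sigma_v}(w).
\end{equation}

The trivial order of growth of $U_\xi$ near the real axis is $a=b+\gamma_\kappa$. The next lemma lowers it.

\begin{lem}\label{key}
Let $\Im w>0$ and $\rho>0$. Put
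$$
\Delta=\min_{\xi\in xG}|w-\ip\xi y|,\qquad I=\{\xi\in xG:|\Re w-\ip\xi y|<\rho\}.
$$
Suppose that $\tau\ge0$ and $\sum_{v:\,\xi\sigma_v\in I}\kappa_v\le\tau$ for every $\xi\in I$. Then
$$
U^*(w)\le2e^{5a}\Big(1+\frac\rho\Delta\Big)^{b+\tau}U^*(w+i\rho).
$$
\end{lem}

\begin{proof}
For $0<t\le\rho$ let $A(t)$ and $B(t)$ be the maxima of $|U_\xi(w+it)|$ over $\xi\in I$ and over $\xi\notin I$, an empty maximum being zero. These functions are locally Lipschitz. The number $|w+it-\ip\xi y|$ is at least $t$ for all $\xi$, and at least $\rho$ for $\xi\notin I$. Hence \eqref{fuchs} gives, almost everywhere,
$$
|A'|\le\frac{(b+\tau)A+\gamma_\kappa B}t,\qquad|B'|\le\frac a\rho(A+B).
$$
Set $F=A+(\rho/t)^{1/2}B$. Since $b\ge\frac12$,
$$
|F'|\le\Big(\frac{b+\tau}t+\frac{\gamma_\kappa+a}{\sqrt{\rho t}}\Big)F .
$$
Gronwall's inequality yields
$$
U^*(w+it)\le F(t)\le2e^{4a}(\rho/t)^{b+\tau}U^*(w+i\rho).
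$$
Take $t=\min(\Delta,\rho)$. On the segment from $w$ to $w+it$ the distance to each $\ip\xi y$ is at least $\Delta$, so $|U_\xi'|\le aU^*/\Delta$ there. Thus $U^*(w)\le e^aU^*(w+it)$.
\end{proof}

\subsection{Upper estimates}

\begin{thm}\label{complex}
Let $x,y\in S$ and $z=\ve+is$, with $0<\ve\le1$ and $|s|\le\pi/2$. Put
$$
r=|z|,\qquad\beta=\ve+\min_{g\in G}\big||s|-\theta(xg,y)\big| .
$$
Then
\begin{equation}\label{main}
|P_z(x,y)|\le c\Big(1+\frac r\beta\Big)^{\frac d2+\tau}P_r^*(x,y)
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item $\tau=\gamma(x,3r)$;
\item $\tau=\gamma_1$, provided $|\ip xv|\ge a_0>0$ for all $v$; here $c$ depends on $a_0$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume $s>0$. We apply Lemma \ref{key} with $a=\lambda+1$, $b=d/2$, $w=\cosh z$ and $\rho=qr^2$, where $q\in(0,1]$ is a constant. Note that $r\le2$ and $|w-1|\le r^2$. For $0\le\theta\le\pi$,
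$$
|w-\cos\theta|=2\Big|\sinh\frac{z+i\theta}2\,\sinh\frac{z-i\theta}2\Big|\ge c(\ve+s+\theta)(\ve+|s-\theta|),
$$
so $\Delta\ge cr\beta$. For $-1\le t\le1$,
$$
|w+i\rho-t|\ge\max(qr^2,\,1-t-r^2)\ge\tfrac q3(r^2+1-t).
$$
By \eqref{real1}, therefore, $|\sinh z|\,U^*(w+i\rho)\le c_qP_r^*(x,y)$. In view of \eqref{poisson}, it remains to check the hypothesis on $\tau$. Let $\xi$ and $\xi\sigma_v$ belong to $I$.

In case (1) take $q=1$. Then $1-\ip\xi y\le2r^2$, so $\|\xi-y\|\le2r$, and the same holds for $\xi\sigma_v$. Hence $\sqrt2\,|\ip\xi v|=\|\xi-\xi\sigma_v\|\le4r$. These roots have total multiplicity at most $\gamma(\xi,3r)=\gamma(x,3r)$.

In case (2) take $q=\min(1,a_0c_0/8)$. Then
$$
|\ip\xi v\ip yv|=|\ip\xi y-\ip{\xi\sigma_v}y|<2qr^2\le a_0c_0 .
$$
Thus $|\ip yv|\le c_0$, and Lemma \ref{geom} applies.
\end{proof}

We shall integrate \eqref{main} in $s$ by means of the elementary bound
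\begin{equation}\label{int}
\int_{|s|\le\varrho}\Big(1+\frac\varrho\beta\Big)^{\nu+1}ds\le c\varrho\Big(\frac\varrho\ve\Big)^\nu,\qquad\ve\le\varrho,\quad\nu>0 .
\end{equation}
For $\nu=0$ it holds with an extra factor $\log(2\varrho/\ve)$.

\subsection{Asymptotics near a point}
In this subsection $x\in S$ is fixed, constants may depend on $x$, and $a=\lambda+1$. Let $\Omega$ be a closed cap centered at $x$, so small that $\ip xy-\ip\xi y\ge c_1>0$ for $y\in\Omega$ and $\xi\in xG\setminus\{x\}$. The next lemma adapts the asymptotics of \cite{RJ} to points that may lie on mirrors.

\begin{lem}\label{top}
There is a positive continuous function $C$ on $\Omega$ such that, as $\zeta\to0$ in the sector $|\arg\zeta|\le\pi/3$,
$$
\zeta^{\lambda(x)+1}U_\xi(\ip xy+\zeta)\longrightarrow\begin{cases}C(y),&\xi=x,\\0,&\xi\in xG\setminus\{x\},\end{cases}
$$
uniformly for $y\in\Omega$.
\end{lem}

\begin{proof}
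Put $F_\xi(s)=s^{\gamma_\kappa-\gamma(x)}e^{-s\ip xy}E(s\xi,y)>0$. Since $\gamma(\xi)=\gamma(x)$, equation \eqref{euler} becomes
$$
F_\xi'=-\ip{x-\xi}yF_\xi+\frac1s\sum_{v\not\perp\xi}\kappa_vF_{\xi\sigma_v}.
$$
With $H=\sum_{\xi\ne x}F_\xi$ we obtain, for large $s$,
$$
0\le F_x'\le\frac{\gamma_\kappa}sH,\qquad H'\le-\frac{c_1}2H+\frac csF_x .
$$
The function $W=F_x+2\gamma_\kappa H/(c_1s)$ then satisfies $W'\le cs^{-2}W$, so $F_x$ is bounded. The second inequality now gives $H=O(1/s)$, and the first gives $F_x'=O(s^{-2})$. Thus $F_x$ increases to a positive limit and $H\to0$, both uniformly in $y$. By \eqref{laplace},
$$
U_\xi(\ip xy+\zeta)=\frac1{\Gamma(\lambda+1)}\int_0^\infty s^{\lambda(x)}e^{-s\zeta}F_\xi(s)\,ds,
$$
and the lemma follows on rescaling $s$ by $|\zeta|$.
\end{proof}

We deduce a formula of Mehler--Heine type. Write $j_\nu(t)=t^{-\nu}J_\nu(t)$.

\begin{prop}\label{MH}
Let $D=2\lambda(x)+1$, $u\perp x$ and $y_n=(x+u/n)/\|x+u/n\|$. Let $\delta\ge0$, $\chi\in C[0,1]$ and $\xi\in xG$. Then
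$$
\lim_{n\to\infty}n^{-D}\sum_{k=0}^n\frac{A_{n-k}^\delta}{A_n^\delta}\chi\Big(\frac kn\Big)Z_k(\xi,y_n)=c_\xi\int_0^1(1-t)^\delta\chi(t)j_{\frac D2-1}(t\|u\|)t^{D-1}dt,
$$
where $c_x>0$ depends only on $x$, and $c_\xi=0$ for $\xi\neq x$.
\end{prop}

\begin{proof}
Let $\nu_n$ be the signed measure with mass $n^{-D}Z_k(\xi,y_n)$ at $k/n$, $k\ge0$. By \eqref{poisson} and Lemma \ref{top}, for $s>0$ its Laplace transform $n^{-D}P_{s/n}(\xi,y_n)$ tends to a constant multiple of $s(s^2+\|u\|^2)^{-(D+1)/2}$. The constant is positive for $\xi=x$ and zero otherwise. By \cite[\S13.2]{W} the limit is the Laplace transform of
$$
d\nu=c_\xi j_{\frac D2-1}(t\|u\|)t^{D-1}dt .
$$
Now $|Z_k(\xi,y_n)|^2\le Z_k(x,x)Z_k(y_n,y_n)$. Both $P_{1/n}(x,x)$ and $P_{1/n}(y_n,y_n)$ are $O(n^D)$, by Lemma \ref{real} and \eqref{vol}. Hence $\int e^{-t}d|\nu_n|$ is bounded. The Stone--Weierstrass theorem then shows that $\int\psi\,d\nu_n\to\int\psi\,d\nu$ for continuous $\psi$ of compact support in $[0,\infty)$.

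Apply this with $\xi=x$, $u=0$, and use the Cauchy--Schwarz inequality again. We find that $\limsup_n|\nu_n|([1-h,1+h])=O(h^{1/2})$, so $\psi$ may also have a jump at $1$. Finally, $A_{n-k}^\delta/A_n^\delta-(1-k/n)^\delta\to0$ uniformly in $0\le k\le n$.
\end{proof}

\section{Projection operators}

In this section $1\le p\le2$, and $\eta$ and $\alpha=\alpha(p)$ are given by \eqref{alpha}. Fix $r_0\le\min(c_0,\frac12)$ such that distinct points of $\Sigma$ are at distance at least $4r_0$. For $0<\ve\le r_0$ let
$$
T_\phi=\int\phi(s)P_{\ve+is}\,ds .
$$
For a Borel set $E\subset S$, let $L(E,r)$ be the least constant such that
$$
\|T_\phi f\|_2\le L(E,r)\,\|\phi\|_{L^2(\RR)}\|f\|_p
$$
whenever $f$ is supported in $E$ and $\phi$ in an interval of length $r$. This quantity is subadditive in $E$. Splitting $\phi$ shows that
\begin{equation}\label{split}
L(E,kr)\le\sqrt k\,L(E,r),\qquad k=1,2,\dots.
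\end{equation}
We write $\ell(r)=\log(2r/\ve)$, and use the dyadic sets
$$
J_\varrho=\{s:\varrho/2<\max(|s|,\ve)\le\varrho\}.
$$
The first step is the Stein--Tomas argument, as used on the sphere in \cite{So}.

\begin{lem}\label{local}
Let $\ve\le r\le r_0$ and $0\le\tau\le\gamma_\kappa$. Suppose that $\gamma(x,9r)\le\tau$ and $m(x,r)\ge m_0$ for all $x\in E$. Put $\nu=\tau+(d-2)/2$. Then
$$
L(E,r)\le c\,r^{1/2}m_0^{-\eta}\Big(\frac r\ve\Big)^{\max\{(2\nu+1)\eta-\frac12,\ \nu\eta\}}\ell(r).
$$
\end{lem}

\begin{proof}
Let $\|\phi\|_{L^2}=1$. We have
\begin{equation}\label{TT}
\|T_\phi f\|_2^2=\iint\phi(s)\overline{\phi(s')}\,\ip{P_{2\ve+i(s-s')}f}f\,ds\,ds'
=\int_{-r}^r\psi(s)\ip{P_{2\ve+is}f}f\,ds,
\end{equation}
where $|\psi|\le1$. For $\varrho=2^{-j}r\ge\ve$ let $R_\varrho=\int_{J_\varrho}\psi(s)P_{2\ve+is}ds$. Its norm on $L^2$ is at most $2\varrho$. By Theorem \ref{complex}(1), \eqref{int}, Lemma \ref{real} and \eqref{growth}, its kernel satisfies
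$$
|R_\varrho(x,y)|\le c\,\frac{\varrho(\varrho/\ve)^\nu\ell(r)}{m(x,\varrho)}\le c\,\varrho\Big(\frac\varrho\ve\Big)^\nu\Big(\frac r\varrho\Big)^{2\nu+1}\frac{\ell(r)}{m_0},\qquad x\in E .
$$
The Riesz--Thorin theorem gives
$$
|\ip{R_\varrho f}f|\le c\,\ell(r)\,m_0^{-2\eta}\,r\Big(\frac\varrho\ve\Big)^{2\nu\eta}\Big(\frac r\varrho\Big)^{2(2\nu+1)\eta-1}\|f\|_p^2 .
$$
It remains to sum over the $O(\ell(r))$ values of $\varrho$.
\end{proof}

Applied with $\tau=\gamma_1$, the lemma would give the exponents of \cite{DX09}. To reach $\alpha(p)$ we use two more facts. Away from the finite set $\Sigma$ one may take $\tau=\gamma_2$, and a wave stays within distance $\varrho$ of $\Sigma$ only for a time of order $\varrho$.

\begin{prop}\label{cap}
For $x_0\in S$ and $\ve\le r\le r_0$,
$$
L(B(x_0,r),r)\le c\,r^{1/2}m(x_0,r)^{-\eta}(r/\ve)^\alpha\ell(r)^2 .
$$
\end{prop}

\begin{proof}
Put $\varrho(x)=\min\{r,\max(\ve,\theta(x,\Sigma))\}$. Partition $B(x_0,r)$ into the sets on which $\varrho/2<\varrho(x)\le\varrho$, with $\varrho=2^{-j}r\ge\ve$. If $\varrho<r$, split the set further into at most $\#\Sigma$ pieces, each contained in a cap $B(e,\varrho)$ with $e\in\Sigma$. This gives $O(\ell(r))$ pieces in all. Let $E$ be one of them and $x_1\in E$. We claim that
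\begin{equation}\label{claim}
L(E,r)\le c\,\varrho^{1/2}m(x_1,\varrho)^{-\eta}(\varrho/\ve)^\alpha\ell(r).
\end{equation}

We first prove this bound for $L(E,\varrho)$. Since $E$ has diameter at most $2\varrho$, we have $m(x,\varrho)\sim m(x_1,\varrho)$ on $E$. Put $\varrho'=c_0\varrho/20$. If $\varrho'<\ve$, then $\varrho\sim\ve$, and Lemma \ref{local} with $\tau=\gamma_\kappa$ suffices. Otherwise $\theta(x,\Sigma)>\varrho/2$ on $E$, so $\gamma(x,9\varrho')\le\gamma_2$ by Lemma \ref{geom}. We apply Lemma \ref{local} to $L(E,\varrho')$ with $\tau=\gamma_2$, and then \eqref{split}. The resulting exponent is at most $\alpha$, because $\lambda_2\le\lambda_1$.

This proves \eqref{claim} if $\varrho=r$. Let $\varrho<r$, so that $E\subset B(e,\varrho)$. For $x,y\in E$ we have $\theta(xg,y)\le2\varrho$ if $eg=e$, and $\theta(xg,y)\ge2r$ otherwise. Hence $\beta\ge|s|/2$ when $4\varrho\le|s|\le r$. For these $s$, Theorem \ref{complex}, Lemma \ref{real} and \eqref{growth} give
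$$
|P_{2\ve+is}(x,y)|\le\frac c{m(x,|s|)}\le\frac{c\varrho}{|s|\,m(x_1,\varrho)} .
$$
If $f$ is supported in $E$, then $\|f\|_1^2\le c\,m(x_1,\varrho)^{1-2\eta}\|f\|_p^2$, and so
\begin{equation}\label{escape}
\int_{4\varrho\le|s|\le r}|\ip{P_{2\ve+is}f}f|\,ds\le c\,\varrho\,\ell(r)\,m(x_1,\varrho)^{-2\eta}\|f\|_p^2 .
\end{equation}
Write $\phi=\sum\phi_j$ by restricting to consecutive intervals of length $4\varrho$. In the double integral in \eqref{TT}, the pairs with $|j-j'|\le1$ contribute at most
$$
3\sum_j\|T_{\phi_j}f\|_2^2\le12L(E,\varrho)^2\|\phi\|_{L^2}^2\|f\|_p^2 .
$$
The other pairs contribute at most $\|\phi\|_{L^2}^2$ times the left side of \eqref{escape}. This proves \eqref{claim}.

By \eqref{growth} and Lemma \ref{geom}, $m(x_1,\varrho)\ge c(\varrho/r)^{2\lambda_1+1}m(x_0,r)$. The right side of \eqref{claim} is therefore at most
$$
c\,r^{1/2}m(x_0,r)^{-\eta}(r/\varrho)^{(2\lambda_1+1)\eta-\frac12}(\varrho/\ve)^\alpha\ell(r).
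$$
The exponent of $r/\varrho$ is at most $\alpha$. Summing over the pieces completes the proof.
\end{proof}

Covering $S$ by caps of radius $r_0$ and using \eqref{split}, we obtain
\begin{equation}\label{global}
L(S,2\pi)\le c\,\ve^{-\alpha}\ell(1)^2 .
\end{equation}

\begin{thm}\label{projthm}
For $1\le p\le2$ and $n\ge2$,
$$
c^{-1}n^{\alpha(p)}(\log n)^{-\lambda_2/2}\le\max_{k\le n}\|\proj_k\|_{L^p\to L^2}\le c\,n^{\alpha(p)}(\log n)^2 .
$$
\end{thm}

\begin{proof}
We may assume that $n$ is large. With $\ve=1/n$ we have $\proj_k=T_\phi$ for $\phi(s)=(2\pi)^{-1}e^{k/n+iks}$ on $[-\pi,\pi]$. So \eqref{global} gives the upper bound.

For the lower bound, first choose $x$ with $\lambda(x)=\lambda_1$ and put $D=2\lambda_1+1$. Proposition \ref{MH} gives $\sum_{k\le n}Z_k(x,x)\sim n^D$, so $Z_k(x,x)\ge cn^{D-1}$ for some $k\le n$. The function $f=P_{1/n}(x,\cdot)$ has $\|f\|_1=1$ and $\|f\|_\infty\le cn^D$. Hence
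$$
\frac{\|\proj_kf\|_2}{\|f\|_p}\ge c\,\frac{Z_k(x,x)^{1/2}}{n^{D(1-1/p)}}\ge c\,n^{D\eta-1/2}.
$$

Next let $\Pi$ be a plane that realizes $\gamma_2$, with orthonormal basis $e_1,e_2$, and put $\zeta=e_1+ie_2$. We extend $\ip\cdot\cdot$ bilinearly. The polynomial $Y=V_\kappa[\ip\cdot\zeta^n]$ is $h$-harmonic. For every homogeneous polynomial $q$ of degree $n$, Dunkl's identity \cite{D91} states that
$$
q(\CD)Y=2^n(\lambda+1)_n\int_SqY\,dm .
$$
For $q=\ip\cdot{\bar\zeta}^n$ the left side is $2^nn!$, and $|q|\le1$ on $S$. Thus $\|Y\|_2\ge cn^{-\lambda}$. On the other hand, the support property of $\mu_y$ gives
$$
|Y(y)|\le\max_{g\in G}\big(1-\dist(yg,\Pi)^2\big)^{n/2},\qquad y\in S .
$$
Let $X$ be the set where $\min_g\dist(yg,\Pi)^2\le Kn^{-1}\log n$. Then $|Y|\le n^{-K/2}$ off $X$, and $m(X)\le c_K(n^{-1}\log n)^{\lambda_2}$. For a large fixed $K$, H\"older's inequality yields
$$
\|Y\|_p\le m(X)^\eta\|Y\|_2+n^{-K/2}\le c(n^{-1}\log n)^{\lambda_2\eta}\|Y\|_2 .
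$$
Since $\proj_nY=Y$, the proof is complete.
\end{proof}

\section{Summability of the Ces\`aro means}

We pass from $L^2$ to $L^p$ by the localization argument of Fefferman and Stein \cite{F}. The operators $T_\phi$ are those of Section 4.

\begin{prop}\label{pp}
Let $\ve\le r\le\pi$, and let $\phi$ be supported in $[-r,r]$ with $|\phi|\le1$. Then
\begin{equation}\label{pp1}
\|T_\phi\|_{L^p\to L^p}\le c\,r(r/\ve)^{\alpha(p)}\ell(r)^2,\qquad1\le p\le2 .
\end{equation}
For each $x\in S$ and all sufficiently small $\ve$, with a constant depending on $x$,
\begin{equation}\label{pp2}
\|T_\phi(x,\cdot)\|_1\le c\,r(r/\ve)^{\lambda(x)}\ell(r).
\end{equation}
\end{prop}

\begin{proof}
If $r>r_0$, then \eqref{pp1} follows from \eqref{global} and $\|\cdot\|_p\le\|\cdot\|_2$. Let $r\le r_0$. When $\theta_G(x,y)\ge2r$ we have $\beta\ge r$ for $|s|\le r$, so Theorem \ref{complex} gives
\begin{equation}\label{tail}
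|T_\phi(x,y)|\le c\int_{-r}^rP^*_{|\ve+is|}(x,y)\,ds .
\end{equation}
The kernel on the right has integral at most $cr$ in each variable.

Take a maximal $r$-separated set $\{x_j\}\subset S$ and write $f=\sum f_j$, where the $f_j$ have disjoint supports contained in $B(x_j,r)$. The sets $B_j=\{y:\theta_G(x_j,y)\le3r\}$ have bounded overlap, and $m(B_j)\sim m(x_j,r)$. By \eqref{tail} and H\"older's inequality,
$$
\|T_\phi f\|_p\le cr\|f\|_p+c\Big(\sum_jm(x_j,r)^{p\eta}\|T_\phi f_j\|_2^p\Big)^{1/p}.
$$
Since $\|\phi\|_{L^2}\le\sqrt{2r}$, Proposition \ref{cap} gives \eqref{pp1}.

For \eqref{pp2} choose $r_x\le r_0$ such that $\gamma(x',9r_x)\le\gamma(x)$ for $x'\in B(x,r_x)$, and let $\ve\le r_x$. For $r\le r_x$, apply Lemma \ref{local} with $p=1$, $E=B(x,r)$ and $\tau=\gamma(x)$, and let $f$ tend to the point mass at $x$. The kernel of $T_\phi$ is continuous and symmetric, so
$$
\|T_\phi(x,\cdot)\|_2\le c\,r\,m(x,r)^{-1/2}(r/\ve)^{\lambda(x)}\ell(r).
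$$
By \eqref{split} this persists for $r_x<r\le\pi$. If $r\le r_0$, use the Cauchy--Schwarz inequality on $\{\theta_G(x,\cdot)<2r\}$ and \eqref{tail} on its complement. If $r>r_0$, use the Cauchy--Schwarz inequality on all of $S$.
\end{proof}

\begin{thm}\label{normthm}
Let $\delta\ge0$ and $1\le p\le\infty$.
\begin{enumerate}
\item If $\delta>\alpha(p)$, then $\|S_n^\delta f-f\|_p\to0$ for every $f\in L^p$.
\item If $\delta\le(2\lambda_1+1)\eta-\frac12$, this fails for some $G$-invariant $f\in L^p$.
\item Let $x\in S$. If $\delta>\lambda(x)$, then $S_n^\delta f(x)\to f(x)$ for every $f\in C(S)$. If $\delta\le\lambda(x)$, this fails for some $G$-invariant $f\in C(S)$.
\end{enumerate}
Thus in the range \eqref{range} the condition $\delta>\alpha(p)$ is necessary and sufficient. For $p=1$ and $p=\infty$ it reads $\delta>\lambda_1$.
\end{thm}

\begin{proof}
The means converge uniformly for polynomials, which are dense. By the uniform boundedness principle, all assertions are therefore statements about norms. The operators $S_n^\delta$ are symmetric and commute with $G$, so by duality we may assume $p\le2$.

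Take $\ve=1/n$ and split the integral \eqref{contour} over the sets $J_r$ with $r=2^{-j}\pi\ge1/n$. On $J_r$ we have $|\phi_n|\le cr^{-1}(nr)^{-\delta}$. By \eqref{pp1},
$$
\|S_n^\delta\|_{L^p\to L^p}\le c\sum_r(nr)^{\alpha(p)-\delta}\log^2(2nr),
$$
which is bounded if $\delta>\alpha(p)$. In the same way \eqref{pp2} shows that $\|K_n^\delta(x,\cdot)\|_1$ is bounded if $\delta>\lambda(x)$. This proves the positive assertions.

We record one consequence. If $\psi$ is smooth with compact support in $[0,\infty)$, the operators $\sum_k\psi(k/n)\proj_k$ are uniformly bounded on every $L^p$. Indeed, for an integer $j>\lambda_1$, summation by parts writes them as combinations of $O(n)$ of the operators $A_k^jS_k^j$, with $k=O(n)$ and coefficients $O(n^{-j-1})$.

For the negative assertions fix $x\in S$ and put $D=2\lambda(x)+1$. Choose a smooth compactly supported $\chi$ with $\chi(t)=(1+t)^\delta$ on $[0,1]$, and set
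$$
f_n=\sum_{\xi\in xG}\sum_k\chi(k/n)Z_k(\xi,\cdot),\qquad g_n=S_n^\delta f_n .
$$
Both functions are $G$-invariant. Using the consequence above with $\psi(t)=\chi(t)e^t$ and with $\psi=\chi$, we get
\begin{equation}\label{test}
\|f_n\|_p\le c\|P_{1/n}(x,\cdot)\|_p\le c\,n^{D(1-1/p)},\qquad\|g_n\|_1\le c\Big\|\sum_{\xi\in xG}K_n^\delta(\xi,\cdot)\Big\|_1 .
\end{equation}
By Proposition \ref{MH} and Sonine's integral \cite[\S12.11]{W}, $n^{-D}g_n(y_n)\to c\,j_{D/2+\delta}(\|u\|)$. In the coordinate $u\in x^\perp$, the density of $n^Ddm$ tends to $c\prod_{v\perp x}|\ip uv|^{2\kappa_v}$, which is homogeneous of degree $2\gamma(x)$. Fatou's lemma gives
$$
\liminf_{n\to\infty}n^{-D(p-1)}\|g_n\|_p^p\ge c\int_0^\infty|j_{\frac D2+\delta}(t)|^pt^{D-1}dt .
$$
The integral diverges when $\delta\le D\eta-\frac12$. For a point with $\lambda(x)=\lambda_1$, the first inequality of \eqref{test} now proves (2). For $p=1$ the condition is $\delta\le\lambda(x)$, and the second inequality of \eqref{test} completes the proof of (3).
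\end{proof}

\section{Maximal function and almost everywhere summability}

Let $M$ be the Hardy--Littlewood maximal operator of the doubling measure $m$. It is of weak type $(1,1)$. Lemma \ref{real} and a dyadic decomposition give
\begin{equation}\label{HL}
\sup_{0<r\le2}\int_SP_r^*(x,y)|f(y)|\,dm(y)\le c\sum_{g\in G}Mf(xg).
\end{equation}
The assumption $\kappa\ne0$ is essential for the endpoint in both theorems of this section.

\begin{thm}\label{aethm}
Let $\delta\ge0$. The means $S_n^\delta f$ converge to $f$ almost everywhere for every $f\in L^1$ if and only if $\delta\ge\lambda_1$. If $\delta<\lambda_1$, there is a $G$-invariant $f\in L^1$ whose means are unbounded on a set of positive measure.
\end{thm}

\begin{proof}
Let $\delta\ge\lambda_1$ and $0<a_0\le1$, and suppose that $|\ip xv|\ge a_0$ for all $v$. Take $\ve=1/n$ and $r=2^{-j}\pi\ge1/n$ with $j\ge1$. If $r\le a_0/10$, Theorem \ref{complex}(1) applies on $J_r$ with $\tau=0$. For larger $r$ we use Theorem \ref{complex}(2). By \eqref{int},
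$$
r^{-1}(nr)^{-\delta}\int_{J_r}|P_{1/n+is}(x,y)|\,ds\le c\,b_{n,r}P_r^*(x,y),
$$
where $c$ depends on $a_0$ and
$$
b_{n,r}=\begin{cases}(nr)^{\frac{d-2}2-\delta}\log(2nr),&r\le a_0/10,\\(nr)^{\lambda_1-\delta},&r>a_0/10 .\end{cases}
$$
Since $\delta\ge\lambda_1>(d-2)/2$, the sums $\sum_rb_{n,r}$ are bounded in $n$. This controls the part $|s|\le\pi/2$ of \eqref{contour}. On the remaining part $|\phi_n|\le cn^{-\delta}$, and the same estimate applies through $P_{z\pm i\pi}(x,y)=P_z(-x,y)$. By \eqref{HL},
$$
\sup_n|S_n^\delta f(x)|\le c(a_0)\sum_{g\in G}\big(Mf(xg)+Mf(-xg)\big).
$$
The density of polynomials gives convergence at almost every such $x$. Now let $a_0\to0$.

Let $\delta<\lambda_1$. Choose $x$ with $\lambda(x)=\lambda_1$, and let $y\in\Omega\setminus\{\pm x\}$, with $\Omega$ as in Lemma \ref{top}. Put $\theta=\theta(x,y)$ and $z=\ve+i(\theta-\ve)$. Then
$$
\cosh z-\cos\theta=(1+i)\ve\sin\theta+O(\ve^2).
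$$
By Lemma \ref{top}, $|\sum_{\xi\in xG}P_z(\xi,y)|$ has exact order $\ve^{-\lambda_1-1}$ as $\ve\to0$. If $\sum_\xi K_n^\delta(\xi,y)$ were bounded in $n$, then \eqref{gen} would make it $O(\ve^{-\delta-1})$. Hence
\begin{equation}\label{unb}
\sup_n\Big|\sum_{\xi\in xG}K_n^\delta(\xi,y)\Big|=\infty,\qquad y\in\Omega\setminus\{\pm x\}.
\end{equation}
Suppose that $\sup_n|S_n^\delta f|<\infty$ almost everywhere for every invariant $f\in L^1$. By Banach's principle there is $t>0$ such that $m\{\sup_n|S_n^\delta f|>t\}\le m(\Omega)/2$ for all invariant $f$ with $\|f\|_1=1$. Restrict the supremum to $n\le n_0$, let $f$ tend weakly to the uniform probability measure on $xG$, and then let $n_0\to\infty$. This contradicts \eqref{unb}.
\end{proof}

The same method applies to the Bochner--Riesz means of the Dunkl transform. These are the operators $B_R^\delta$ with multiplier $(1-\|\xi\|^2/R^2)_+^\delta$. Recall that $N=d+2\gamma_\kappa$.

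\begin{thm}\label{BR}
Let $\delta\ge0$. The means $B_R^\delta f$ converge to $f$ almost everywhere as $R\to\infty$, for every $f\in L^1(\RR^d;h_\kappa^2)$, if and only if $\delta\ge(N-1)/2$.
\end{thm}

\begin{proof}
Let $Q_z$ be the operator with multiplier $e^{-z\|\xi\|}$, $\Re z>0$. By the formulas for the Poisson kernel and for translates of radial functions (\cite{R03}, \cite[Sections 3 and 5]{TX}), and by analytic continuation, its kernel is
$$
Q_z(x,y)=c\,z\int\big(z^2+\|x\|^2+\|y\|^2-2\ip uy\big)^{-\frac{N+1}2}d\mu_x(u).
$$
In particular $0<Q_r(x,y)\le cr^{-N}$ for $r>0$. The operator $f\mapsto\sup_{r>0}Q_r|f|$ is of weak type $(1,1)$, by \cite[proof of Theorem 6.1]{TX}.

Let $z=\ve+is$ with $s>0$, and put $r=|z|$. Apply Lemma \ref{key} with $a=(N+1)/2$, $2w=z^2+\|x\|^2+\|y\|^2$ and $\rho=r^2$. Here $2(w-\ip\xi y)=z^2+\|\xi-y\|^2$. Hence $\xi\in I$ implies $\|\xi-y\|\le2r$, and $\Delta\ge cr\beta$ with $\beta=\ve+\min_g||s|-\|xg-y\||$. Also
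$$
|w+i\rho-\ip uy|\ge c\big(r^2+\|x\|^2+\|y\|^2-2\ip uy\big),\qquad\|u\|\le\|x\| .
$$
As in Theorem \ref{complex}(1) we conclude, for all real $s$, that
\begin{equation}\label{Q}
|Q_z(x,y)|\le c\Big(1+\frac r\beta\Big)^{\frac{d+1}2+\gamma(x,3r)}Q_r^*(x,y),\qquad Q_r^*(x,y)=\sum_{g\in G}Q_r(xg,y).
\end{equation}

Let $\delta\ge(N-1)/2$. The Fourier transform of $(1-t^2)_+^\delta e^t$ is $O((1+|s|)^{-\delta-1})$. Fourier inversion therefore gives
$$
B_R^\delta=\int_\RR\phi_R(s)Q_{1/R+is}\,ds,\qquad|\phi_R(s)|\le cR^{-\delta}(R^{-1}+|s|)^{-\delta-1}.
$$
Suppose that $|\ip xv|\ge a_0>0$ for all $v$, and split the integral over the sets $J_r$ with $\ve=1/R$ and $r=2^j/R$, $j\ge0$. By \eqref{Q} and \eqref{int}, the kernel of $B_R^\delta$ is at most a constant times
$$
\sum_{r\le a_0/10}(Rr)^{\frac{d-1}2-\delta}Q_r^*(x,y)+\sum_{r>a_0/10}(Rr)^{\frac{N-1}2-\delta}Q_r^*(x,y).
$$
In the first sum the coefficients are at most $2^{-j\gamma_\kappa}$. The second sum is at most $ca_0^{-N}$. Thus
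$$
\sup_{R>0}|B_R^\delta f(x)|\le c\sum_{g\in G}\sup_{r>0}Q_r|f|(xg)+c\,a_0^{-N}\int_{\RR^d}|f|h_\kappa^2\,dy .
$$
Convergence holds everywhere for Schwartz functions. By density, and letting $a_0\to0$, it holds almost everywhere for all integrable $f$.

Finally, $B_R^\delta(0,y)=cR^Nj_{N/2+\delta}(R\|y\|)$. If $\delta<(N-1)/2$, this is unbounded in $R$ for every $y\neq0$. Banach's principle, applied on a ball and to rational $R\ge1$, completes the proof as in Theorem \ref{aethm}.
\end{proof}

\section{Examples and expansions on the unit ball}

The numbers $\gamma_1$ and $\gamma_2$ are the largest total multiplicities of parabolic subsystems of rank at most $d-1$ and $d-2$. They can be read off the Coxeter diagram.

For $\ZZ_2^d$ we have $\gamma_1=\gamma_\kappa-\min_i\kappa_i$, which recovers the index of \cite{LX}. For $A_d$ acting on $\RR^d$,
$$
\gamma_\kappa=\binom{d+1}2\kappa,\qquad\gamma_1=\binom d2\kappa,\qquad\gamma_2=\binom{d-1}2\kappa .
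$$
For $E_8$ the critical index is $3+63\kappa$, whereas the general sufficient condition of \cite{X97} is $\delta>3+120\kappa$. That condition is sharp exactly when the mirrors of positive multiplicity have a common point on the sphere.

On the unit ball $B^d$ consider the weight
$$
W(x)=h_\kappa^2(x)(1-\|x\|^2)^{\mu-1/2},\qquad\mu\ge0 .
$$
The expansion of $f$ in orthogonal polynomials for $W$ is the $h$-harmonic expansion of $F(x,x_{d+1})=f(x)$ on $S^d$, for the group $G\times\ZZ_2$ and the weight $h_\kappa^2(x)|x_{d+1}|^{2\mu}$; see \cite{DuX}. The counterexamples in Theorems \ref{normthm} and \ref{aethm} are invariant under the group, hence even in $x_{d+1}$. Both directions of these theorems therefore pass to the ball.

\begin{cor}
Let $\delta\ge0$ and $\delta_0=\frac{d-1}2+\max\{\gamma_\kappa,\gamma_1+\mu\}$.
\begin{enumerate}
\item The $(C,\delta)$ means for $W$ converge in norm for all $f\in C(B^d)$, or for all $f\in L^1(B^d;W)$, if and only if $\delta>\delta_0$.
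\item They converge almost everywhere for all $f\in L^1(B^d;W)$ if and only if $\delta\ge\delta_0$.
\item They converge at $x$ for all $f\in C(B^d)$ if and only if $\delta>\frac{d-1}2+\gamma(x)$ when $\|x\|<1$, and if and only if $\delta>\frac{d-1}2+\gamma(x)+\mu$ when $\|x\|=1$.
\end{enumerate}
\end{cor}

\end{document}
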